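\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\un}{{\mathbb I}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Ran}{{\rm Ran\,}}
\newcommand{\Ker}{{\rm Ker\,}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\ode}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Fourier's Law for Quantum Reset Models}
\author{Claude}
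\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Fourier's law for certain quantum chains with a time independent, translation invariant, nearest neighbour Hamiltonian, in which only the two end sites are subject to stochastic resets. There is no noise or disorder in the bulk, and no small parameter. For a chain with four states per site, reset to Gibbs states at two arbitrary temperatures, the steady heat current times the length converges to an explicit limit, the energy profile is linear, and it is approached according to the heat equation. The same theorem yields Fick's law for the spin in the infinite $U$ Hubbard chain. These chains are not in local thermal equilibrium. We then construct a chain with 32 states per site, in which the resets also sustain a flow of particles of zero energy. There, Fourier's law is exact at every length, the energy degrees of freedom are in local thermal equilibrium in the steady state and along the diffusive evolution, and their steady correlations have the long range form of fluctuating hydrodynamics.
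\end{abstract}

\tableofcontents

\section{Introduction}

A sample of length $N$ whose ends are kept at different temperatures should carry an energy current of order $1/N$, related to the local temperature by Fourier's law $J=-\kappa(T)\nabla T$. Deriving this from a dynamics which is Hamiltonian away from the contacts is a long-standing problem \cite{BLR}. For quantum chains, the contacts are commonly modelled by Lindblad dissipators acting on the end sites \cite{Landi}. The simplest ones are those of Quantum Reset Models (QRM), familiar from the theory of small thermal machines \cite{LPS}: at random times, an end site is replaced by a fresh copy in a prescribed state. Haack and Joye \cite{HJ1} constructed the steady state of a generic tri-partite QRM $A-C-B$, with $A$ and $B$ reset, as a convergent series in the coupling constant, and later studied its entropy production \cite{HJ2}. These results hold at fixed size of $C$. They leave open how the steady state conducts when $C$ is a long chain.

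Most proofs of Fourier's law use noise acting at every site, see \cite{KMP} for classical and \cite{Z} for quantum chains. Without such noise, the standard solvable quantum chains behave differently. The current of the XX chain does not decay with $N$ \cite{KP}, and that of the maximally driven XXZ chain is of order $1$, of order $N^{-2}$, or exponentially small \cite{P}. Currents of order $1/N$ are seen numerically in many interacting chains \cite{Landi,PZ}. For classical deterministic dynamics, diffusive laws have been derived for Lorentz gases with random scatterers \cite{LS,Lef} and for oscillators under an external chaotic force \cite{CLO}. The result closest to ours is due to Medenjak, Popkov, Prosen, Ragoucy and Vanicat \cite{MPPRV}, who solved a classical hard core automaton in discrete time with stochastic boundaries and found a diffusive phase. We know of no proof in the literature of Fourier's law for a quantum chain with a time independent local Hamiltonian and dissipation at the ends only.

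In this work we give such a proof for two kinds of chains. Both are tri-partite QRM in the sense of \cite{HJ1}, with translation invariant nearest neighbour Hamiltonians. The coupling constant $g\neq0$, the reset rates $\gamma_A,\gamma_B>0$ and the temperatures $T_A,T_B>0$ are arbitrary. With $u(T)$ the thermal energy of a two-level system, the conductivity is in both cases
\begin{equation}\label{G}
\kappa(T)=G\,u'(T),\qquad G=\frac{2g^2\gamma_A\gamma_B}{(\gamma_A+\gamma_B)(2g^2+\gamma_A\gamma_B)} .
\end{equation}

More precisely, Theorem \ref{thm1} deals with a family which contains a spin ladder reset to Gibbs states. For this ladder, the steady current $J_N$ satisfies $NJ_N\to\int_{T_B}^{T_A}\kappa(T)\,dT$ and the mean energy obeys the heat equation on the time scale $N^2$. The steady state is an average over the position of a sharp wall between a hot and a cold region, so local thermal equilibrium fails. Theorem \ref{thm2} deals with a chain designed to restore it. There $NJ_N=\int_{T_B}^{T_A}\kappa(T)\,dT$ for every $N$. We prove local equilibrium, its propagation in time, and the long range correlations found by Spohn \cite{S} for stochastic lattice gases. The price is that the resets must also drive a ballistic flow of particles of zero energy.

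In both chains, internal states are moved by particles whose positions evolve as an autonomous XX chain. For the first family, the XXC models of \cite{Ma}, this is the factorisation of Ogata and Shiba \cite{OS}, which has been used to study spin transport in the closed chain \cite{F,GHPZ}. For the second chain it is the local clock construction of Margolus \cite{Mar} and Janzing \cite{Ja}, see also \cite{GTV}. We show that this structure is compatible with resets. In the first case we then find an observable whose drift vanishes, except when the wall touches the boundary. In the second case we show that the few random bits entering through the ends suffice to make any two energy quanta move exactly as they would under independent bulk noise.

Let us state the limits of these results. The Hamiltonians are special, and we prove nothing about generic chains. We do not obtain local equilibrium and purely thermal resets in one and the same model. Finally, the constant $G$ depends on the reset rates, even as $N\to\infty$. A similar dependence was observed numerically for the XXZ chain in \cite{Ke}.

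\section{Mathematical framework}

\subsection{Reset chains}

Our chains have $N\ge4$ sites and share the following structure.

\medskip\noindent{\bf Hop}:\\
The one-site Hilbert space is $\fh=V_0\oplus V_1$, where $V_0,V_1\ne\{0\}$ are finite dimensional, with fixed orthonormal bases.
\begin{itemize}
\item The one-site Hamiltonian $h$ and the reset states $\tau_A,\tau_B$ are diagonal, with $V_1\subset\Ran\tau_A$ and $V_0\subset\Ran\tau_B$.
\item The operator $S$ on $\fh\otimes\fh$ maps the product basis of $V_1\otimes V_0$ bijectively onto that of $V_0\otimes V_1$, vanishes on $(V_1\otimes V_0)^\perp$, and commutes with $h\otimes\un+\un\otimes h$.
\end{itemize}

We write $h_j$ for $h$ acting on site $j$, $n_j$ for the projector on $V_1$ at site $j$, $\cN=\sum_jn_j$, and $S_j$ for $S$ acting on sites $j,j+1$. The joint eigenvalues $\eta\in\{0,1\}^N$ of the $n_j$ are called patterns. With
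\[
H_0=\sum_{j=1}^Nh_j,\qquad H=\sum_{j=1}^{N-1}(S_j+S_j^*),
\]
the generator of the QRM is
\begin{equation}\label{L}
\cL_N(\rho)=-i[H_0+gH,\rho]+\gamma_A(\tau_A\otimes\tr_1\rho-\rho)+\gamma_B(\tr_N\rho\otimes\tau_B-\rho),
\end{equation}
where $\tr_j$ is the partial trace over site $j$. The energy current in a steady state $\rho_N$ is the total energy supplied per unit time by the resets of $A$,
\[
J_N=\gamma_A\,\tr\big((H_0+gH)(\tau_A\otimes\tr_1\rho_N-\rho_N)\big).
\]
Constants $C$, and those implied by $\ode(\cdot)$, never depend on $N$. The next statement is proved in the Appendix.

\begin{prop}\label{uniq}
For the chains of Sections \ref{sec3} and \ref{sec4}, $\cL_N$ has a unique steady state $\rho_N$, and
\begin{equation}\label{J}
J_N=\gamma_A\big(\tr(h\tau_A)-\tr(h_1\rho_N)\big).
\end{equation}
\end{prop}

\subsection{The carrier chain}

The case $V_0=V_1=\C$, $h=0$ is the XX chain with resets. We call it the carrier chain, and denote its operators $S_j$ and $H$ by $s_j$ and $H^c$. Its reset states are probability laws $\pi_\#$ on $\{0,1\}$, $\#\in\{A,B\}$, and we set $p_\#=\pi_\#(1)$. Let $E^A_{\nu\mu}$ and $E^B_{\nu\mu}$ be the operator $|\nu\ket\bra\mu|$ acting on site $1$ and on site $N$ respectively. In the Heisenberg picture, a reset is the conditional expectation
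\[
\cP_\#(O)=\sum_{\mu,\nu}\pi_\#(\nu)E^{\#*}_{\nu\mu}\,O\,E^\#_{\nu\mu}.
\]

We add a counter $k\in\Z$ for the net number of particles injected at $A$. Observables are then families $F=(F(k))_{k\in\Z}$ of operators, and their generator is
\begin{align}\label{cG}
\cG F(k)={}&ig[H^c,F(k)]+\gamma_A\Big(\sum_{\mu,\nu}\pi_A(\nu)E^{A*}_{\nu\mu}F(k+\nu-\mu)E^A_{\nu\mu}-F(k)\Big)\nonumber\\
&+\gamma_B\big(\cP_BF(k)-F(k)\big).
\end{align}
This is a Lindblad generator on $\ell^2(\Z)\otimes(\C^2)^{\otimes N}$. Its jump operators $L$ are the $\sqrt{\gamma_\#\pi_\#(\nu)}\,E^\#_{\nu\mu}$, combined for $\#=A$ with the shift of $k$ by $\nu-\mu$.

Let $\iota_j=ig(s_j^*-s_j)$ be the particle current and $R_\#=1/\gamma_\#+\gamma_\#/(2g^2)$, so that the constant in (\ref{G}) is $G=1/(R_A+R_B)$. Define
\begin{equation}\label{X}
X=G\Big(R_B\,\cN+\frac1{2g^2}\Big(\gamma_An_1-\gamma_Bn_N-\sum_{j=1}^{N-1}\iota_j\Big)\Big).
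\end{equation}

\begin{lem}\label{corr}
Let $Z=k-X+x_0$, with $x_0$ any real constant. Then
\[
\cG Z=G(p_A-p_B),\qquad \cG(Z^2)=2G(p_A-p_B)Z+\Gamma,
\]
where $\Gamma=\sum_\#\gamma_\#\big(Y_\#^2+\cP_\#(Y_\#^2)\big)$ and
\[
Y_A=\frac G{\gamma_A}(n_1-p_A)+\frac G{2g^2}\iota_1,\qquad Y_B=-\frac G{\gamma_B}(n_N-p_B)+\frac G{2g^2}\iota_{N-1}.
\]
\end{lem}

\begin{proof}
Put $I_A=\gamma_A(p_A-n_1)$ and $I_B=\gamma_B(p_B-n_N)$. Using $[s_i,s_j^*]=\delta_{ij}(n_{j+1}-n_j)$, we find
\begin{gather*}
\cG k=I_A,\qquad \cG\cN=I_A+I_B,\qquad \cG n_1=I_A-\iota_1,\qquad \cG n_N=I_B+\iota_{N-1},\\
\cG\sum_j\iota_j=2g^2(n_1-n_N)-\gamma_A\iota_1-\gamma_B\iota_{N-1}.
\end{gather*}
Since $n_1-n_N=p_A-p_B-I_A/\gamma_A+I_B/\gamma_B$, these combine into
\begin{equation}\label{GX}
\cG X=\gamma_A(p_A-n_1)-G(p_A-p_B),
\end{equation}
which gives the first identity. Any Lindblad generator satisfies
\[
\cG(Z^2)-Z\,\cG Z-(\cG Z)Z=\sum_L[Z,L]^*[Z,L].
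\]
The jump operators at $A$ commute with $k-n_1$, those at $B$ commute with $k$, and the coefficients of $n_1$ and $n_N$ in $X$ are $1-G/\gamma_A$ and $G/\gamma_B$. Hence $[Z,L]=[Y_\#,L]$ for the jump operators at $\#$. Expanding the products and using $\cP_\#(Y_\#)=0$ gives $\Gamma$.
\end{proof}

\section{The unbiased QRM chain}\label{sec3}

We first take $S$ to be the exchange of two sites, and the particle density to be the same at both ends.

\medskip\noindent{\bf Exch}:\\
Assumption {\bf Hop} holds with $S(\varphi\otimes\psi)=\psi\otimes\varphi$ for $\varphi\in V_1$, $\psi\in V_0$. Moreover $\tau_\#=(1-p)\chi^0_\#\oplus p\chi^1_\#$, where $0<p<1$ and $\chi^\nu_\#$ is a faithful density matrix on $V_\nu$.

\medskip
We set $u^\nu_\#=\tr(h\chi_\#^\nu)$, $D_0=Gp/(1-p)$ and $D_1=G(1-p)/p$.

\begin{thm}\label{thm1}
Assume {\bf Exch} and let $\phi$ be continuous on $[0,1]$.

\noindent i) The steady current satisfies
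\[
NJ_N=G(1-p)(u^1_A-u^1_B)+Gp\,(u^0_A-u^0_B)+\ode\big(\sqrt{\ln N/N}\big).
\]
ii) The steady profile is linear:
\[
\lim_{N\to\infty}\frac1N\sum_j\phi(j/N)\,\tr(h_j\rho_N)=\int_0^1\phi(x)\big((1-x)\tr(h\tau_A)+x\,\tr(h\tau_B)\big)dx.
\]
iii) Let $\chi^\nu(x)$, $x\in[0,1]$, be $C^1$ paths of diagonal density matrices from $\chi_A^\nu$ to $\chi^\nu_B$, and $\rho(0)=\bigotimes_j\big((1-p)\chi^0(j/N)\oplus p\chi^1(j/N)\big)$. Then for all $t>0$,
\[
\lim_{N\to\infty}\frac1N\sum_j\phi(j/N)\,\tr\big(h_je^{N^2t\cL_N}\rho(0)\big)=\int_0^1\phi(x)\big((1-p)u^0(x,t)+pu^1(x,t)\big)dx,
\]
where $\partial_tu^\nu=D_\nu\partial_x^2u^\nu$, $u^\nu(x,0)=\tr(h\chi^\nu(x))$, $u^\nu(0,t)=u^\nu_A$ and $u^\nu(1,t)=u^\nu_B$.
\end{thm}

\begin{rem}
i) If $h$ has the same spectrum on $V_0$ and $V_1$, multiplicities included, the Gibbs states of $h$ have $p=1/2$ at every temperature. No tuning of the reservoirs is then needed, see Section \ref{sec5}.\\
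ii) Exchanging the roles of $V_0$ and $V_1$ leaves $H$ unchanged and turns $p$ into $1-p$. It is thus enough to study the part $h_jn_j$ of the energy.
\end{rem}

\subsection{Reduction to a domain wall}

Listing first the factors $V_1$ from left to right, and then the factors $V_0$, we identify
\[
\fh^{\otimes N}\simeq\bigoplus_{m=0}^N\mathcal H_m\otimes V_1^{\otimes m}\otimes V_0^{\otimes(N-m)},
\]
where $\mathcal H_m$ is the subspace $\cN=m$ of the carrier chain. A hop does not alter the two lists. So $H=H^c\otimes\un$, while $H_0$ acts on the lists only.

Consider a diagonal initial state $\bigotimes_{j=1}^N((1-p)\chi^0_j\oplus p\chi^1_j)$, and set $\chi^\nu_0=\chi^\nu_A$, $\chi^\nu_{N+1}=\chi^\nu_B$. We label each internal state by its origin in $\{0,\dots,N+1\}$. For a pair $\alpha=(\alpha^1,\alpha^0)$ of nondecreasing words in these labels, of lengths $m$ and $N-m$, let $\chi_\alpha$ be the corresponding product state of the lists. It commutes with $H_0$. Write $\pi=\pi_A=\pi_B$, with $\pi(1)=p$. For an operator $w$ on $\mathcal H_m$,
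\[
\tau_A\otimes\tr_1(w\otimes\chi_\alpha)=\sum_{\mu,\nu}\pi(\nu)E^A_{\nu\mu}wE^{A*}_{\nu\mu}\otimes\chi_{\alpha'},
\]
where $\alpha'$ is obtained by deleting the first label of $\alpha^\mu$ and then writing $0$ in front of the word number $\nu$. The reset of $B$ similarly deletes a last label and appends $N+1$. Expanding $e^{t\cL_N}$ in the number of resets, we get
\begin{equation}\label{words}
\rho(t)=\sum_\alpha w_\alpha(t)\otimes\chi_\alpha,\qquad w_\alpha(t)\ge0,\qquad\sum_\alpha w_\alpha(t)=\omega:=\pi^{\otimes N}.
\end{equation}
The last identity holds because the sum evolves as the carrier chain, for which $\omega$ is stationary.

Fix $0\le i\le N$. Let $k$, the position of the wall, be the number of labels $\le i$ in $\alpha^1$, and let $w_k$ be the sum of the $w_\alpha$ with given $k$. Then $0\le k\le\cN$, and $k$ is initially binomial with parameters $i,p$. A jump $E^A_{\nu\mu}$ turns $k$ into $\max(k-\mu,0)+\nu$. A jump $E^B_{\nu\mu}$ from $\cN=m$ turns it into $\min(k,m-\mu)$. These are the rules of (\ref{cG}), except when a particle is removed at $A$ while $k=0$, or at $B$ while $k=\cN$. So the state $\bra F\ket_t=\sum_k\tr(w_k(t)F(k))$ obeys
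\begin{equation}\label{dyn}
\frac d{dt}\bra F\ket_t=\bra\cG F\ket_t+\cR_t(F),
\end{equation}
with the reflection term
\begin{gather*}
\cR_t(F)=\sum_\nu\tr\big(w^A_\nu(F(\nu)-F(\nu-1))\big)+\sum_{\nu,k}\tr\big(w^B_{\nu,k}(F(k-1)-F(k))\big),\\
w^A_\nu=\gamma_A\pi(\nu)E^A_{\nu1}w_0E^{A*}_{\nu1},\qquad w^B_{\nu,k}=\gamma_B\pi(\nu)E^B_{\nu1}1_{\{\cN=k\}}w_kE^{B*}_{\nu1}.
\end{gather*}
We call $r_A=\sum_\nu\tr\,w^A_\nu=\gamma_A\tr(n_1w_0)$ and $r_B=\sum_{\nu,k}\tr\,w^B_{\nu,k}$ the reflection rates.

A particle at site $j$ has a label $\le i$ if and only if $n_1+\dots+n_j\le k$. With $u_i=\tr(h\chi^1_i)$, and the dependence on $i$ made explicit, this gives
\begin{equation}\label{prof}
\tr(h_jn_j\rho(t))=pu^1_B+\sum_{i=0}^N(u_i-u_{i+1})\big\bra n_j1_{\{n_1+\dots+n_j\le k\}}\big\ket^{(i)}_t .
\end{equation}

To describe the steady state, take $\chi^\nu_j=\chi_B^\nu$ for all $j\geq1$, so that only $i=0$ contributes to (\ref{prof}). Any limit point of the time averages of $(w_\alpha(t))$ is a stationary family, and it represents $\rho_N$ by Proposition \ref{uniq}. In particular, $\rho_N$ is a mixture of states in which each list is a block of $\chi^\nu_A$ followed by a block of $\chi^\nu_B$. This is the failure of local equilibrium mentioned in the Introduction.

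\subsection{The steady current}

From now on $Z=k-\bar X$, with $\bar X=X-\tr(\omega X)$. One computes $\tr(\omega Y_\#^2)=G^2p(1-p)R_\#/\gamma_\#$. Hence Lemma \ref{corr} and (\ref{words}) give
\begin{equation}\label{mart}
\cG Z=0,\qquad\cG(Z^2)=\Gamma,\qquad\bra\Gamma\ket_t=\tr(\omega\Gamma)=2Gp(1-p).
\end{equation}

\begin{lem}\label{refl}
For real $f\in C^2(\mathbb R)$ with bounded second derivative,
\[
\big|\cR_t(f(Z))-r_Af'(0)+r_Bf'(pN)\big|\le C\|f''\|_\infty\big(\sqrt{N\ln N}\,(r_A+r_B)+N^{-2}\big).
\]
\end{lem}

\begin{proof}
By the Jordan--Wigner transformation, $X$ is the second quantisation of a tridiagonal Hermitian matrix with bounded entries. The occupation numbers of its eigenvectors sum to $\cN$, and they are independent Bernoulli variables in the state $\omega$. Hence $\tr(\omega\bar X^2)\le CN$. By Hoeffding's inequality, the operator $\Delta=|\bar X|+|\cN-pN|+1$, whose norm is $\ode(N)$, satisfies $\tr(\omega\Delta1_{\{\Delta>\delta\}})\le CN^{-2}$ when $\delta$ is a large enough multiple of $\sqrt{N\ln N}$.

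Let $F=f(Z)$. By functional calculus for the commuting operators $\bar X$ and $\cN$, the operator $F(\nu)-F(\nu-1)-f'(0)$ lies between $\pm\|f''\|_\infty\Delta$. So does $F(k-1)-F(k)+f'(pN)$ on the subspace $\cN=k-1+\nu$, which supports $w^B_{\nu,k}$. The left hand side of the claim is thus at most $\|f''\|_\infty\tr(\tilde w\Delta)$, where $\tilde w=\sum w^A_\nu+\sum w^B_{\nu,k}$. Now $\tr\,\tilde w=r_A+r_B$, and $0\le\tilde w\le C\omega$ by (\ref{words}). Therefore $\tr(\tilde w\Delta)\le\delta(r_A+r_B)+CN^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} i)]
Apply (\ref{dyn}) to the stationary family. The choice $f(z)=z$ gives $r_A=r_B$. The choice $f(z)=(z-pN/2)^2$ gives
\[
0=2Gp(1-p)-2pNr_A+\ode\big(r_A\sqrt{N\ln N}+N^{-2}\big),
\]
so $Nr_A=G(1-p)+\ode(\sqrt{\ln N/N})$. By (\ref{prof}), the contribution of $V_1$ to (\ref{J}) is
\[
\gamma_A\big(pu_A^1-\tr(h_1n_1\rho_N)\big)=r_A(u^1_A-u^1_B).
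\]
That of $V_0$ follows by symmetry.
\end{proof}

\subsection{Emergence of a reflected Brownian motion}

\begin{lem}\label{cos}
Fix an integer $q\ge0$ and let $\theta=\pi q/(pN)$. For any of the families above, $m_q(t)=\bra\cos\theta k\ket_{N^2t}$ satisfies
\[
m_q(t)=m_q(0)-D_1\pi^2q^2\int_0^tm_q(t')\,dt'+\ode\big((1+t)N^{-1/3}\big).
\]
\end{lem}

\begin{proof}
We integrate (\ref{dyn}) over $[0,N^2t]$ with $F=\cos\theta Z$.

{\it The reflection term.} Integrating (\ref{dyn}) for $(Z-pN/2)^2$, whose expectation is $\ode(N^2)$, gives $\int_0^{N^2t}(r_A+r_B)\le C(1+t)N$ by (\ref{mart}) and Lemma \ref{refl}. The derivative of $\cos\theta z$ vanishes at $0$ and at $pN$. By Lemma \ref{refl} again, the integral of $\cR(\cos\theta Z)$ is $\ode((1+t)\sqrt{\ln N/N})$.

{\it Expansion of the generator.} We have
\[
e^{-i\theta Z}\cG(e^{i\theta Z})=ig\big(e^{-i\theta Z}H^ce^{i\theta Z}-H^c\big)+\sum_Le^{-i\theta Z}L^*e^{i\theta Z}L-\gamma_A-\gamma_B .
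\]
By the proof of Lemma \ref{corr}, $[Z,H^c]$ and $[Z,L^*]$ are uniformly bounded and involve only the sites $1,2,N-1,N$ and the shift of $k$. Since $X$ is a sum of bounded nearest neighbour terms, the third derivative in $\theta$ of the right hand side is bounded uniformly in $N$ and $\theta$. Taylor's formula and (\ref{mart}) yield, in operator norm,
\[
\cG(e^{i\theta Z})=-\tfrac12\theta^2e^{i\theta Z}\Gamma+\ode(\theta^3).
\]
By the Cauchy--Schwarz inequality and $\tr(\omega\bar X^2)\le CN$, replacing $e^{i\theta Z}$ by $e^{i\theta k}$ in $\bra e^{i\theta Z}\ket$ or in $\bra e^{i\theta Z}\Gamma\ket$ costs $\ode(N^{-1/2})$.

{\it Replacement of $\Gamma$ by its mean.} The operator $\cP_A(Y_A^2)$ is an affine function of $n_2$, and $\cP_A(\cG\iota_1)=2g^2(p-n_2)$. With the analogous facts at $B$, this gives
\[
\Gamma-\tr(\omega\Gamma)=\cG O+K_A+K_B,\qquad\cP_\#(K_\#)=0,
\]
where $O,K_A,K_B$ are uniformly bounded and independent of $k$. We use a resolvent estimate in the manner of \cite{KV}. For $0<\lambda\le1$ let $O_\lambda=(\lambda-\cG)^{-1}(K_A+K_B)$, so $\|O_\lambda\|\le C/\lambda$. For the scalar product $(O,O')_\omega=\tr(\omega O^*O')$, the map $i[H^c,\cdot]$ is antisymmetric and the $\cP_\#$ are orthogonal projectors. Thus
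\[
\lambda\|O_\lambda\|_\omega^2+\sum_\#\gamma_\#\|(1-\cP_\#)O_\lambda\|_\omega^2=\Re\sum_\#\big((1-\cP_\#)O_\lambda,K_\#\big)_\omega ,
\]
whence $\lambda\|O_\lambda\|^2_\omega\le C$ and $|\bra e^{i\theta k}\lambda O_\lambda\ket|\le C\sqrt\lambda$. With $O'=O-O_\lambda$, we have $\Gamma-\tr(\omega\Gamma)=\lambda O_\lambda+\cG O'$. Since each jump changes $k$ by at most one,
\[
\frac d{dt}\bra e^{i\theta k}O'\ket_t=\bra e^{i\theta k}\cG O'\ket_t+\ode(\theta/\lambda).
\]
Choosing $\lambda=N^{-2/3}$, we obtain
\[
N^{-2}\int_0^{N^2t}\big\bra e^{i\theta k}(\Gamma-\tr(\omega\Gamma))\big\ket_{t'}\,dt'=\ode\big((1+t)N^{-1/3}\big).
\]
The claim follows by taking real parts, because $\frac12N^2\theta^2\tr(\omega\Gamma)=D_1\pi^2q^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} ii) and iii)]
The diagonal entries $w_k(\eta,\eta)$ form a probability law for $(\eta,k)$, under which the $\eta_j$ are independent Bernoulli variables. Since $0\le k\le\cN$, every limit point of the law of $k/(pN)$ is supported in $[0,1]$, and is determined by the means of $\cos\pi qx$. By the law of large numbers,
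\begin{equation}\label{lln}
\sup_{k\ge0}\Big|\frac1N\sum_j\phi(j/N)\eta_j1_{\{\eta_1+\dots+\eta_j\le k\}}-p\int_0^{\min(1,k/(pN))}\phi\,\Big|\to0\quad\mbox{in probability.}
\end{equation}
For the stationary family, Lemma \ref{cos} gives $m_q\to0$ for $q\ge1$. So $k/(pN)$ is asymptotically uniform, and ii) follows from (\ref{prof}) and (\ref{lln}).

For $i=\lfloor yN\rfloor$, Lemma \ref{cos} and Gronwall's inequality give $m_q(t)\to e^{-D_1\pi^2q^2t}\cos\pi qy$. So $k/(pN)$ at time $N^2t$ converges in law to $\beta_t$, the reflected Brownian motion on $[0,1]$ with generator $D_1\partial_x^2$ started at $y$. By (\ref{prof}), (\ref{lln}) and dominated convergence, the profile of $h_jn_j$ converges weakly to $p$ times
\[
u^1_B-\int_0^1\partial_yu^1(y,0)\,\mathbb P_y(\beta_t\ge x)\,dy .
\]
As a function of $(x,t)$, $\mathbb P_y(\beta_t\ge x)$ solves the heat equation with coefficient $D_1$, boundary values $1$ and $0$, and initial value $1_{\{x\le y\}}$. The last display is therefore $u^1(x,t)$.
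\end{proof}

\section{The biased QRM chain}\label{sec4}

\subsection{Model}

Each site now consists of five qubits. We write $\fh=\C^2\otimes\cK$ and $V_\nu=|\nu\ket\otimes\cK$, where $\cK=(\C^2)^{\otimes4}$ has the basis $|a;e_1,e_2,e_3\ket$. We call $a$ the control bit, and $e_1,e_2,e_3$ the energy bits in the slots $1,2,3$. The one-site Hamiltonian is $h=\epsilon(e_1+e_2+e_3)$, with $\epsilon>0$. The hopping is $S=|01\ket\bra10|\otimes U$, where $U$ is the unitary operator on $\cK\otimes\cK$ given by
\begin{equation}\label{U}
U\,|a;e_1,e_2,e_3\ket|b;e'_1,e'_2,e'_3\ket=\begin{cases}|b;e_3,e_1,e_2\ket|a;e'_3,e'_1,e'_2\ket&\mbox{if }a=b,\\ |b;e'_3,e_1,e_2\ket|a;e_3,e'_1,e'_2\ket&\mbox{if }a\ne b.\end{cases}
\end{equation}
Let $\chi_T$ be the Gibbs state of one energy qubit, with mean energy $u(T)=\epsilon/(1+e^{\epsilon/T})$, and let $\hat\chi_T=\frac12\un\otimes\chi_T^{\otimes3}$. The reset states are
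\[
\tau_A=|1\ket\bra1|\otimes\hat\chi_{T_A},\qquad\tau_B=|0\ket\bra0|\otimes\hat\chi_{T_B}.
\]
Assumption {\bf Hop} holds, and the relevant carrier chain has $p_A=1$, $p_B=0$. We write $u_\#=u(T_\#)$, and define $T(x)$ by $u(T(x))=(1-x)u_A+xu_B$. For distinct sites $j_1,\dots,j_m$, we denote by $\rho[j_1,\dots,j_m]$ the reduced state of $\rho$ on the energy qubits of these sites.

\begin{thm}\label{thm2}
i) For every $N\ge4$, $J_N=G(u_A-u_B)/N$.

\noindent ii) For each $m$, uniformly in the distinct sites $j_1,\dots,j_m$,
\[
\rho_N[j_1,\dots,j_m]=\bigotimes_{r=1}^m\chi^{\otimes3}_{T(j_r/N)}+\ode(N^{-1/6}\ln N).
\]
iii) Uniformly in $i\ge2$ and $i+3\le j\le N-1$,
\[
\tr(h_ih_j\rho_N)-\tr(h_i\rho_N)\tr(h_j\rho_N)=-\frac{3(u_A-u_B)^2}N\,\frac iN\Big(1-\frac jN\Big)+\ode(N^{-2}).
\]
iv) Let $T_0:[0,1]\to(0,\infty)$ be Lipschitz, with $T_0(0)=T_A$ and $T_0(1)=T_B$, and let $\rho(0)=\bigotimes_j|1\ket\bra1|\otimes\hat\chi_{T_0((j-1)/N)}$. If $t>0$ and the distinct sites $j_r$ satisfy $j_r/N\to x_r$, then
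\[
\lim_{N\to\infty}\big(e^{N^2t\cL_N}\rho(0)\big)[j_1,\dots,j_m]=\bigotimes_{r=1}^m\chi^{\otimes3}_{T(x_r,t)} .
\]
Here $T(x,t)$ solves $\partial_t(3u(T))=\partial_x(\kappa(T)\partial_xT)$, with $\kappa=Gu'$, initial value $T_0$ and boundary values $T_A,T_B$.
\end{thm}

\begin{rem}
i) Point ii) identifies $T(x)$ as the local temperature, and i) then reads $NJ_N=-\kappa(T(x))T'(x)$ for all $x$. The sites in ii) and iv) may be adjacent.\\
ii) The steady particle current equals $G$, also when $T_A=T_B$. The reservoirs are thus not purely thermal.
\end{rem}

\subsection{Construction of the asymptotic state}

Consider the strip of vertices $(y,l)$ with $0\le y\le N$, $l\in\Z$ and $y+l$ even. We call $l$ the level. For $1\le j\le N$, the edge $[j,l]$ goes from the vertex in $\{j-1,j\}\times\{l\}$ to the vertex in $\{j-1,j\}\times\{l+1\}$. It has type $1$ if it goes to the right, and type $0$ otherwise. Edges starting at $y=0$ or $y=N$ are called inputs. To a pattern $\eta$ and an integer $k$ we associate the cut formed by the edges $[j,l_j]$, where
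\begin{equation}\label{cut}
l_1=2k+1-\eta_1,\qquad l_{j+1}=l_j+1-\eta_j-\eta_{j+1}.
\end{equation}
The following facts are read off from (\ref{cut}).
\begin{itemize}
\item The edge $[j,l_j]$ has type $\eta_j$. The predecessors of an edge on or below the cut lie strictly below it.
\item If $\eta_j\eta_{j+1}=10$, the edges number $j$ and $j+1$ end at the same vertex. Changing $10$ into $01$, which we write $\eta\to\eta^j$, replaces them by the two edges starting at that vertex.
\item The change $(0\zeta,k)\to(1\zeta,k+1)$, $\zeta\in\{0,1\}^{N-1}$, replaces the first edge by the next one, an input. The change $(\zeta1,k)\to(\zeta0,k)$ does the same for the last edge.
\end{itemize}

We attach a random basis vector of $\cK$ to each edge. The inputs are independent, with laws $\hat\chi_{T_A}$ at $y=0$ and $\hat\chi_{T_B}$ at $y=N$. At each vertex with $0<y<N$, the outgoing pair is the image under $U$ of the incoming pair. Let us check that this defines the field.

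The control bits travel along the diagonals. Those meeting at $(y,l)$ can be written $a_{l-y}$ and $b_{l+y}$, where all $a_i,b_i$ are independent and uniform. The case in (\ref{U}) is selected by
\[
c(y,l)=a_{l-y}+b_{l+y}\mod2 .
\]
Given the control bits, $U$ permutes slots. Follow an energy bit backwards, and record the vertices at which it was placed in slot $1$. If one of them is $(y,l)$, the bit came from slot $3$ of site $y$ or of site $y+1$, where it had spent three levels. So the next recorded vertex is $(y\mp1,l-3)$. If $y\mp1\in\{0,N\}$, the bit came instead from an input on that side; we still record $(y\mp1,l-3)$, and stop. We call the recorded sequence the {\it path} of the slot. The path of slot $r$ on the edge $[j,l]$, $1<j<N$, starts at level $l-r+1$ with $y\in\{j-1,j\}$. On an end site, a bit which has not been placed in slot $1$ since it entered has a trivial path, at $y=0$ or $y=N$.

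Given the earlier steps, the step from $(y,l)$ is a bijective function of $c(y,l)$. Moreover,
\begin{equation}\label{mono}
l-y\mbox{ and }l+y\mbox{ both decrease strictly along a path.}
\end{equation}
So every step uses new control bits, and the $y$ coordinate is a simple random walk stopped at $\{0,N\}$. Almost surely all paths stop. This defines the field as a function of the inputs, and its law is invariant under $l\to l+2$. Distinct slots of a cut come from distinct input slots. Hence, given the control bits, the energy bits of a cut are independent, with mean energy $u_A$ or $u_B$ according to the side on which their paths stop.

Let $\Omega_{\eta,k}$ be the law of the field on the cut $(\eta,k)$, viewed as a diagonal density matrix on $\cK^{\otimes N}$. The facts listed above give, for $\mu\in\{0,1\}$,
\begin{equation}\label{Om}
\Omega_{\eta^j,k}=U_j\Omega_{\eta,k}U_j^*,\qquad\hat\chi_{T_A}\otimes\tr_1\Omega_{\mu\zeta,k}=\Omega_{1\zeta,k+1-\mu},\qquad\tr_N\Omega_{\zeta\mu,k}\otimes\hat\chi_{T_B}=\Omega_{\zeta0,k}.
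\end{equation}
Here $\Omega_{\eta,k}$ does not depend on $k$, but it will in Section \ref{secdyn}.

As in \cite{GTV,Ja}, let $W_\eta$ be the ordered product of the gates $U_j$ along a sequence of moves $10\to01$ leading from the pattern $1^m0^{N-m}$ to $\eta$. Two such sequences list the same vertices of the strip in causal order, so they differ by transpositions of consecutive gates acting on disjoint sites. Thus $W_\eta$ is well defined and $W_{\eta^j}=U_jW_\eta$.

\begin{prop}\label{lift}
Let $(\Omega_{\eta,k})_{k\ge0}$ be diagonal density matrices satisfying (\ref{Om}). Let $(w_k(t))_{k\ge0}$ be a state of the carrier chain with counter, commuting with $\cN$ and evolving under the dual of $\cG$ with $p_A=1$, $p_B=0$. Then
\begin{equation}\label{ansatz}
\rho(t)=\sum_{k,\eta,\eta'}w_k(t)(\eta,\eta')\,|\eta\ket\bra\eta'|\otimes W_\eta W_{\eta'}^*\Omega_{\eta',k}
\end{equation}
is a state and solves $\dot\rho=\cL_N\rho$. Its reduced state on $\cK^{\otimes N}$ is $\sum_{k,\eta}w_k(t)(\eta,\eta)\Omega_{\eta,k}$.
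\end{prop}

\begin{proof}
The unitary operator $W=\sum_\eta|\eta\ket\bra\eta|\otimes W_\eta$ commutes with $H_0$, and $W^*HW=H^c\otimes\un$. By the first relation in (\ref{Om}),
\[
W^*\rho W=\sum_{k,m}1_{\{\cN=m\}}w_k\otimes\Omega_{1^m0^{N-m},k}.
\]
So $\rho$ is a state commuting with $H_0$, and $[H,\cdot]$ acts on it as $[H^c,\cdot]$ acts on the $w_k$. Only the terms $\eta=\mu\zeta$, $\eta'=\mu\zeta'$ of (\ref{ansatz}) contribute to $\tr_1\rho$. These two patterns are connected by moves and inverse moves that avoid site $1$. Hence $W_{\mu\zeta}W^*_{\mu\zeta'}$ acts trivially on site $1$ and does not depend on $\mu$. By the second relation in (\ref{Om}), $\tau_A\otimes\tr_1\rho$ is (\ref{ansatz}) with $w_k$ replaced by $\sum_\mu E^A_{1\mu}w_{k-1+\mu}E_{1\mu}^{A*}$, as prescribed by the dual of (\ref{cG}). The reset of $B$ is handled in the same way.
\end{proof}

For the stationary field, (\ref{ansatz}) depends only on $w=\sum_kw_k$. Time averaging provides a steady state $w$ of the carrier chain commuting with $\cN$, and then (\ref{ansatz}) is $\rho_N$.

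\begin{proof}[Proof of Theorem \ref{thm2} i)]
If $\eta_1=1$, the three energy bits of site $1$ are inputs at $A$. If $\eta_1=0$, this is still true of slots $2$ and $3$. The path of slot $1$ then starts at $y=1$, and stops at $N$ with probability $1/N$. Therefore
\[
\tr(h_1\rho_N)=3u_A-\frac{u_A-u_B}N\,\tr\big(w(1-n_1)\big).
\]
By (\ref{GX}), $\gamma_A\tr(w(1-n_1))=G$, and (\ref{J}) concludes.
\end{proof}

\subsection{Pairs of paths and long range correlations}

The variables $c(y,l)$ are far from independent, since there are about $N/2$ of them per level and only one new control bit per level on average. The key point is that two paths cannot detect this.

Let $\cF_l$ be generated by the $a_i,b_i$ with $i>l-N$. It increases as $l$ decreases. Both control bits of a vertex of level $>l$ are among its generators, and neither bit of a vertex of level $\le l-2N$ is. By a path {\it down to level} $l$ we mean the path up to and including its first vertex of level $\le l$, or the whole path if there is none. It is $\cF_l$-measurable.

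\begin{lem}\label{two}
Consider two distinct slots of a cut. Conditionally on $\cF_l$ and on their paths down to level $l-2N$, the two paths continue as they would if all $c(y,l')$ were independent and uniform. That is, they are independent simple random walks, except that they take opposite steps from a common vertex. For large $l$, this gives the law of the pair.
\end{lem}

\begin{proof}
Prescribing finite initial portions of the two paths amounts to prescribing $c$ on a set $P\cup P'$, where $P$ and $P'$ are sequences of vertices satisfying (\ref{mono}). It suffices to show that the $c(v)$, for $v\in P\cup P'$ of level $\le l-2N$, are independent and uniform, given $\cF_l$ and the values of $c$ on the rest of $P\cup P'$. All these variables are linear forms over $\Z/2\Z$ in the control bits. So it suffices to prove the following: if $Q\subset P\cup P'$ contains a vertex of level $\le l-2N$, then $\sum_{v\in Q}c(v)$ involves a bit which is not a generator of $\cF_l$.

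Let $i$ and $i'$ be the minima of $l'-y$ and $l'+y$ over $(y,l')\in Q$. Neither $a_i$ nor $b_{i'}$ is a generator of $\cF_l$. By (\ref{mono}), these bits can occur only at the last vertex of $Q\cap P$ and at the last vertex of $Q\cap P'$. If both cancelled in the sum, these would be two distinct vertices with the same $l'-y$ and the same $l'+y$, which is impossible.

Finally, at a common vertex the two energy bits lie on different outgoing edges, so they came from different incoming edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} iii)]
Fix a cut, one slot at site $i$ and one at site $j$, with paths starting at positions $y<y'$. If their levels differ modulo $3$, the paths share no vertex, and they are independent by Lemma \ref{two}.

Otherwise, let the higher path move alone until the levels agree, and then let both move together. The first stage takes at most $(j-i+2)/3\le j-i-1\le y'-y$ steps, so it preserves the order of the positions. In the second stage the positions have the same parity until one path stops. Denote them by $y_-\le y_+$. Then $y_-(y_+-1)$ is a martingale throughout: it is affine in each variable, and a step from a common vertex leaves it unchanged. Hence both paths stop at $N$ with probability
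\[
\frac{y(y'-1)}{N(N-1)}=\frac{yy'}{N^2}-\frac{y(N-y')}{N^2(N-1)} .
\]
Exactly three of the nine pairs of slots have equal levels modulo $3$. This proves the formula for the covariance under each $\Omega_{\eta,k}$. The means of $h_i$ and $h_j$ under $\Omega_{\eta,k}$ vary by $\ode(1/N)$ with $\eta$, so averaging over $\eta$ adds $\ode(N^{-2})$.
\end{proof}

\subsection{Local equilibrium}

Lemma \ref{two} says nothing about three paths. However, the control bits are renewed after $\ode(N)$ levels, whereas paths last for about $N^2$ levels. As for Brownian flows, the motion of pairs then determines that of any finite family. Let $y_r(l)$ be the last position of the path number $r$ down to level $l$.

\begin{lem}\label{fact}
Let $\phi$ be Lipschitz on $[0,1]$ and $\Lambda\ge1$. Take $m$ distinct slots on a cut whose levels lie in $[3,\Lambda N^2]$, and set $\xi_r=\phi(y_r(0)/N)$. Then
\[
\Big|\E\prod_{r=1}^m\xi_r-\prod_{r=1}^m\E\xi_r\Big|\le C\Lambda N^{-1/6},
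\]
where $C$ depends only on $m$ and $\phi$.
\end{lem}

\begin{proof}
Let $f(y,l)$ be the mean of $\phi(\cdot/N)$ after $\lceil l/3\rceil$ steps of the stopped walk started at $y$. Extend $\phi$, minus its affine interpolation, to an odd $2$-periodic function. Then $f$ is the mean of a Lipschitz function under the free walk, so $f$ is $C/N$-Lipschitz in $y$. For $l\geq 0$, let $M_r(l)$ be the value of $f$ at the last vertex of path $r$ down to level $l$. Then $M_r(0)=\xi_r$. As $l$ decreases, $M_r$ is a martingale for the filtration of path $r$, with jumps at most $C/N$. By Burkholder's inequality,
\begin{equation}\label{burk}
\|M_r(l)-M_r(l')\|_{L^3}\le C|l-l'|^{1/2}/N .
\end{equation}
When the $c(v)$ are independent, $M_rM_{r'}$ with $r\ne r'$ is a martingale, up to a drift $\ode(N^{-2})$ at each common vertex. From any starting points, the expected number of common vertices with $0<y<N$ is at most $N/2$. Indeed, the distance between two paths at equal levels increases by $2$ at such a vertex, and is otherwise a martingale.

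Put $\bar\xi_r(l)=\E[\xi_r|\cF_l]$ and $l^*=\max(l-2N,0)$. Lemma \ref{two} now gives
\[
\bar\xi_r(l)=\E[M_r(l^*)|\cF_l],\qquad\E[\xi_r\xi_{r'}|\cF_l]=\E[M_r(l^*)M_{r'}(l^*)|\cF_l]+\ode(1/N).
\]
Since $M_r(l)$ is $\cF_l$-measurable, (\ref{burk}) implies
\begin{equation}\label{near}
\|\bar\xi_r(l)-M_r(l)\|_{L^3}\le CN^{-1/2},\qquad\big\|\E[\xi_r\xi_{r'}|\cF_l]-\bar\xi_r(l)\bar\xi_{r'}(l)\big\|_{L^1}\le CN^{-1/2}.
\end{equation}
Let $d=\lceil N^{5/3}\rceil$, $l\ge d$ and $\delta_r=\bar\xi_r(l-d)-\bar\xi_r(l)$. Then $\E[\delta_r|\cF_l]=0$. Using (\ref{near}) at the levels $l$ and $l-d$, together with (\ref{burk}),
\[
\big\|\E[\delta_r\delta_{r'}|\cF_l]\big\|_{L^1}\le CN^{-1/2}\quad(r\ne r'),\qquad\|\delta_r\|_{L^3}\le CN^{-1/6}.
\]
Expand $\prod_r(\bar\xi_r(l)+\delta_r)$, in which all factors are bounded. Terms with one factor $\delta$ have mean zero, and terms with two or more have mean $\ode(N^{-1/2})$. So $\E\prod_r\bar\xi_r$ changes by $\ode(N^{-1/2})$ between $l$ and $l-d$. It equals $\E\prod_r\xi_r$ at $l=0$, and $\prod_r\E\xi_r$ for $l\ge\Lambda N^2+2N$. Summing over $\ode(\Lambda N^{1/3})$ blocks ends the proof.
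\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} ii)]
By Proposition \ref{lift}, it suffices to prove the estimate for $\Omega_{\eta,k}$, uniformly in $\eta$. The law of finitely many energy bits is determined by the means of the products of their energies. By conditional independence, each energy in such a product can be replaced by its mean given the control bits. By stationarity, we may place the cut at levels of order $N^2\ln N$, high enough for each path to stop above level $0$ with probability at least $1-1/N$. On that event, the conditional mean is $\xi_r$ for $\phi(x)=(1-x)u_A+xu_B$. Lemma \ref{fact} applies with $\Lambda=\ode(\ln N)$, and $\E\xi_r=\phi(j/N)+\ode(1/N)$ for a slot at site $j$.
\end{proof}

\subsection{Dynamics}\label{secdyn}

\begin{proof}[Proof of Theorem \ref{thm2} iv)]
The cut $(1^N,0)$ consists of the edges $[j,1-j]$, and all cuts with $k\ge0$ lie on or above it. Put independent variables with laws $\hat\chi_{T_0((j-1)/N)}$ on these edges. The first edge is an input, and it has the right law because $T_0(0)=T_A$. Define the field above this cut as before. Its laws $\Omega_{\eta,k}$, $k\geq0$, satisfy (\ref{Om}). So $e^{t\cL_N}\rho(0)$ is given by (\ref{ansatz}) with $w_k(0)=\delta_{k,0}|1^N\ket\bra1^N|$.

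The counter increases at rate at most $\gamma_A$, so its moments are finite. By Lemma \ref{corr},
\[
\frac d{dt}\bra(k-X-Gt)^2\ket_t=\bra\Gamma\ket_t\le C.
\]
Since $\|X\|\le CN$, at time $N^2t$ we have $k/N^2\to Gt$ in probability. We may thus restrict attention to cuts whose levels are $2GN^2t+o(N^2)$.

The control bits are still independent and uniform. We complete them to the whole strip by further independent bits, so that the paths have the same law as before. An energy bit now originates from an input or from the initial cut, whose levels lie in $[-N,0]$. With $\phi=u\circ T_0$, its conditional mean energy differs from $\xi_r=\phi(y_r(0)/N)$ by at most
\[
\frac CN\Big(1+\max_{-2N\le l\le0}|y_r(l)-y_r(0)|\Big),
\]
which has mean $\ode(N^{-1/2})$. By Lemma \ref{fact}, the energy bits are asymptotically independent. There are $\frac23GN^2t+o(N^2)$ steps between the cut and level $0$. By the invariance principle for the stopped walk, $\E\xi_r$ tends to the value, at the limiting position of the slot and at time $t$, of the solution of $\partial_t\psi=\frac G3\partial^2_x\psi$ with initial value $\phi$ and boundary values $u_A,u_B$. This solution is $u(T(x,t))$.
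\end{proof}

\section{Examples on $(\C^4)^{\otimes N}$ and $(\C^3)^{\otimes N}$}\label{sec5}

We spell out Theorem \ref{thm1} in two cases.

\subsection{A spin ladder between two thermal resets}

Take $V_0=V_1=\C^2$, so that each site carries two spins $\vec\sigma_j$ and $\vec\varsigma_j$, and
\[
H_0+gH=\frac\epsilon2\sum_j(1+\varsigma_j^z)+\frac g4\sum_j(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1})(1+\vec\varsigma_j\cdot\vec\varsigma_{j+1}).
\]
The Gibbs states $\tau_\#=e^{-h/T_\#}/\tr\,e^{-h/T_\#}$ satisfy {\bf Exch} with $p=1/2$, and $D_0=D_1=G$. For $T_A=T_B$, the steady state is the Gibbs state of $H_0$. For all $T_A,T_B>0$,
\[
NJ_N=\int_{T_B}^{T_A}\kappa(T)\,dT+\ode\big(\sqrt{\ln N/N}\big),\qquad\kappa(T)=\frac{G\epsilon^2}{4T^2\cosh^2(\epsilon/2T)} .
\]
The mean energy density follows the heat equation with coefficient $G$.

\subsection{The Hubbard chain with infinite repulsion}

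Take $V_0=\C$ for an empty site, $V_1=\C^2$ for a site with one electron, and let $h$ be the $z$ component of the spin. Then $H$ is the Jordan--Wigner form of the hopping of electrons with double occupancy forbidden. Suppose that the reset states are diagonal and faithful, with the same electron density $p$ and with magnetisations $m_\#=\tr(h\tau_\#)$. The spin current then obeys Fick's law,
\[
\lim_{N\to\infty}NJ_N=G\,\frac{1-p}p\,(m_A-m_B),
\]
and the magnetisation diffuses with coefficient $G(1-p)/p$.

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{uniq}]
The dissipator of (\ref{L}) is $\sum_LL\rho L^*-(\gamma_A+\gamma_B)\rho$. Here the $L$ are nonzero multiples of the operators $|\varphi\ket\bra\varphi'|$ on an end site, where $\varphi,\varphi'$ are basis vectors and $\varphi\in\Ran\tau_\#$. Let $\rho$ be a steady state and $\psi\in\Ker\rho$. From $\bra\psi|\cL_N(\rho)\psi\ket=0$ we get $L^*\psi\in\Ker\rho$ for all $L$. Then $\cL_N(\rho)\psi=0$ gives $(H_0+gH)\psi\in\Ker\rho$. So $\Ran\rho$ is invariant under the unital algebra $\mathcal A$ generated by $H_0+gH$ and the $L$.

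This algebra contains $n_1$, because $V_1\subset\Ran\tau_A$. It therefore contains
\[
gS_1=(1-n_1)(H_0+gH)n_1,\qquad gS_1^*=n_1(H_0+gH)(1-n_1),\qquad n_2=n_1+[S_1,S_1^*].
\]
Subtracting $g(S_1+S_1^*)$ from the Hamiltonian and iterating, we find that $\mathcal A$ contains all $S_j$ and $n_j$.

Fix basis vectors $\varphi_A\in V_1$ and $\varphi_B\in V_0$. In Section \ref{sec4}, take their energy bits to be $0$, and their control bits to be $0$ and $1$ respectively. Consider the following moves on basis vectors of the chain: applying an $S_j$, replacing site $1$ by $\varphi_A$, and replacing site $N$ by $\varphi_B$. These moves lead from any pattern $\eta$ to $1^N$. From there, repeat the sweep which replaces site $N$, applies $S_{N-1},\dots,S_1$ in this order, and replaces site $1$.

Under {\bf Exch}, $N$ sweeps produce $\psi_0=\varphi_A^{\otimes N}$. In Section \ref{sec4}, $N$ sweeps set all control bits to $0$. From then on $a\ne b$ in every gate, so the paths are monotone in $y$ and stop within $N$ steps. After $\ode(N)$ more sweeps, we again reach $\psi_0$. In both cases, one sequence of moves takes all basis vectors with pattern $\eta$ to $\psi_0$.

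Let $\psi_1$ be such a basis vector. Let $O\in\mathcal A$ be the projector on the pattern $\eta$, followed by the operators $S_j$, $|\varphi_A\ket\bra\varphi'|$, $|\varphi_B\ket\bra\varphi'|$ which realise the moves on $\psi_1$. Each factor is injective on the basis vectors it does not annihilate, and every basis vector not annihilated by $O$ is mapped to $\psi_0$. So $O=|\psi_0\ket\bra\psi_1|$. As $\psi_1$ is arbitrary, $\psi_0\in\Ran\rho$ for every steady state $\rho$. The positive and negative parts of a self-adjoint fixed point of a positive trace preserving map are fixed points. Two different steady states would thus yield two steady states with orthogonal ranges. This proves uniqueness.

It remains to prove (\ref{J}). Since $\tau_A$ is diagonal, $J_N$ differs from the right hand side of (\ref{J}) by $-g\gamma_A\tr((S_1+S_1^*)\rho_N)$. Let $\cL'$ be (\ref{L}) with $h=0$. It has a unique steady state by the above, and it commutes with $[H_0,\cdot]$. So that state commutes with $H_0$ and equals $\rho_N$. Complex conjugation followed by $(-1)^{\sum_jjn_j}$ is an antiunitary operator which anticommutes with each $S_j+S_j^*$. It is a symmetry of $\cL'$, hence of $\rho_N$. Therefore $\tr((S_1+S_1^*)\rho_N)=0$.
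\end{proof}

\end{document}
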